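# Exact QCD evolution of micro-canonical fragmentation functions and of their Tsallis parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scale dependence of the statistical fragmentation function (FF), which underlies the Tsallis distribution of hadrons in jets, is calculated in QCD with quark–gluon mixing. It is shown that leading-order (LO) DGLAP evolution maps every superposition of micro-canonical $n$-particle spectra with $n\ge3$ exactly into another one with non-negative weights. The weights obey a master equation with explicit rates, and they cease to be negative binomial immediately above the starting scale. The $q$ and $T$ parameters are defined by the two lowest convergent integer moments beyond the normalisation. Under an explicit condition on the input, they are shown to exist and to be unique at every scale. It is found that $q\to1+\lambda_1/(3\lambda_1+\lambda_2)$, where $\lambda_{1,2}$ are the leading spin-3 and spin-4 anomalous dimensions. This limit is $11/9$ in the $\phi^3$ and Yang–Mills theories and about $1.23$ in QCD, and higher orders do not change it. Furthermore, its dependence on the choice of moments is determined, and the value $4/3$, obtained earlier in the $\phi^3$ theory, is found to be the upper end of its range.

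## 1 Introduction

The Tsallis (TS) distribution $[1+(q-1)E/T]^{-1/(q-1)}$ is a standard two-parameter description of hadron spectra. It has been fitted to $e^+e^-$ annihilations [1–3], to jets in $pp$ and $e^+p$ collisions [3,4], and to inclusive transverse momentum spectra [5,6]. Such fits usually give a $q$ which grows with the energy scale. For fragmentation functions (FF), this dependence has been studied by evolving a TS-like input numerically with the Dokshitzer–Gribov–Lipatov–Altarelli–Parisi (DGLAP) equations [7] and refitting the result [8].

On the theoretical side, the TS form arises from temperature fluctuations [9], or from the micro-canonical ensemble with a negative binomial (NBD) multiplicity distribution [4,10]. The power of transverse momentum spectra has been related to hard scattering [6], and a constant $q=8/7$ has been obtained in the thermofractal model [11]. Closest to our subject is the work of Urmossy and Jakovac [12], who calculated $q$ and $T$ analytically as functions of the fragmentation scale $M$. They evolved the NBD-averaged micro-canonical FF in the $\phi^3$ theory, conjectured that it approximately keeps its form, and matched the moments $\langle1/x\rangle$, $\langle1\rangle$ and $\langle x\rangle$. Their result tends to $q=4/3$. This calculation cannot be carried over to QCD, where the first two of these moments diverge at fixed order. It also leaves open ***whether the statistical description is compatible with the evolution equation without approximation***.

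In this paper, we answer this question in LO QCD and calculate $q$ and $T$ for quark and gluon jets. Sec. 2 introduces superpositions of micro-canonical spectra. In Sec. 3, we show that this class is closed under evolution, derive the master equation for the weights, and obtain $q(M)$ and $T(M)$. In Sec. 4, we find their behaviour at large scales. Sec. 5 is a summary, and the longer derivations are in the Appendices.

Our approach differs from the usual Markovian treatment of the DGLAP equations [13] in that the random variable is the multiplicity of the ensemble instead of the momentum fraction. It uses the product rule of beta variables, which is a known tool for relating Markov processes [14]. The known growth of the power of $1-x$ near $x=1$ [15] is contained in it as the term without jumps. The sign-change argument in Appendix B is a standard device of moment theory [16].

## 2 Micro-canonical FFs at the starting scale

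Let a system of momentum $P$ and mass $M$ decay into $n$ massless hadrons according to the four-dimensional phase space. The invariant one-particle spectrum is then proportional to $(1-x)^{n-3}$, with $x=2pP/P^2$ [4,12]. Weighting it with the hadron energy gives the normalised beta distribution

$$
f_n(x)=\tfrac12\,n(n-1)(n-2)\,x^2(1-x)^{n-3},\qquad 0\le x\le1, \tag{1}
$$

with moments

$$
\mu_s(n)=\int_0^1dx\,x^sf_n(x)=\frac{\Gamma(3+s)\,\Gamma(n+1)}{2\,\Gamma(n+1+s)} . \tag{2}
$$

We use these formulas for all real $n\ge3$.

Let $D_a$ be the FF of a quark ($a=Q$, averaged over flavours) or a gluon ($a=G$), summed over hadron species. Due to energy conservation, $\rho_a=xD_a$ is a probability density. We call the FF *micro-canonical* if

$$
\rho_a(x)=\int_3^\infty\mathcal P_a(dn)\,f_n(x) \tag{3}
$$

for some probability distribution $\mathcal P_a$. This distribution is unique, because $\rho_a/x^2$ is a Laplace transform in the variable $-\ln(1-x)$.

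The model of [4,12] is the case of the NBD weights $\mathcal P(n)\propto\Gamma(n+r)\,p^n/n!$, with $n=3,4,\dots$. The binomial series gives

$$
\rho_{TS}(x)\propto x^2\left[1+\frac{q-1}{\tau}\,x\right]^{-1/(q-1)},\qquad r+3=\frac1{q-1},\qquad \theta\equiv\frac{q-1}{\tau}=\frac p{1-p}, \tag{4}
$$

on $0\le x\le1$, and the temperature is $T=\tau M/2$. The case $q=1$ corresponds to Poisson weights with parameter $1/\tau$. As a fitting function, we also allow (4) with $q<1$, setting it to zero where the bracket is negative. We always require $\tau>0$.

## 3 Scale evolution of the FF

We work with a fixed number $n_f\le6$ of massless flavours. For $n_f=0$, only the gluon is considered. The LO DGLAP equations are

$$
\partial_\xi\rho_a=\sum_c(z\Pi_{ac})*\rho_c,\qquad \xi=\int_{M_0^2}^{M^2}\frac{d\mu^2}{\mu^2}\frac{\alpha_s}{2\pi}=\frac2{\beta_0}\ln\frac{\alpha_s(M_0)}{\alpha_s(M)}, \tag{5}
$$

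where $(g*\rho)(x)=\int_x^1\frac{dz}z\,g(z)\rho(x/z)$ and $\beta_0=11-2n_f/3$. With $y=1-z>0$, $C_F=4/3$ and $C_A=3$, the functions for the splittings $a\to c$ are [7]

$$
\Pi_{QQ}=C_F\frac{1+z^2}y,\quad \Pi_{QG}=C_F\frac{1+y^2}z,\quad \Pi_{GQ}=n_f(z^2+y^2),\quad \Pi_{GG}=2C_A\frac{(z+y^2)^2}{zy}. \tag{6}
$$

The virtual terms at $z=1$ are fixed by energy conservation. Thus, the vector of moments $m_s^a=\int dx\,x^s\rho_a$ evolves as

$$
m_s(\xi)=e^{\xi\gamma(s)}\,m_s(0), \tag{7}
$$

where, for $c\ne a$,

$$
\gamma_{ac}(s)=\int_0^1dz\,z^{s+1}\Pi_{ac},\qquad \gamma_{aa}(s)=\int_0^1dz\,(z^s-1)\,z\Pi_{aa}-\gamma_{ac}(0). \tag{8}
$$

As $x$ is bounded, the moments determine $\rho_a$.

### 3.1 Solving the DGLAP equation

Our starting point is the identity

$$
\left(z^ny^{\kappa-1}\right)*f_n=B(n+1,\kappa)\,f_{n+\kappa},\qquad\kappa>0, \tag{9}
$$

where $B$ is Euler's beta function. It holds because, according to (2), $B(n+1+s,\kappa)\,\mu_s(n)=B(n+1,\kappa)\,\mu_s(n+\kappa)$. A kernel of this special form therefore only raises the multiplicity.

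To make use of this, we expand the splitting functions in a way which depends on $n$:

$$
z\Pi_{ac}(z)=\sum_{j\ge0}c_j^{ac}(n)\,z^ny^{j-1},\qquad\text{that is,}\qquad \sum_{j\ge0}c_j^{ac}(n)\,y^j=y\,z^{1-n}\,\Pi_{ac}. \tag{10}
$$

From (6), the four generating functions are

$$
\begin{aligned}
QQ:&\quad C_F\left(z^{1-n}+z^{3-n}\right), &\qquad QG:&\quad C_F\,(y+y^3)\,z^{-n},\\
GQ:&\quad n_f\left(y\,z^{3-n}+y^3z^{1-n}\right), &\qquad GG:&\quad 2C_A\left(z^{2-n}+2y^2z^{1-n}+y^4z^{-n}\right).
\end{aligned} \tag{11}
$$

A term $y^lz^{-\alpha}$ contributes $(\alpha)_{j-l}/(j-l)!$ to $c_j$ for $j\ge l$, where $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. For $n\ge3$, every $\alpha$ in (11) is non-negative, so **all the coefficients are non-negative**. This range cannot be extended when $n_f>0$, since $c_2^{GQ}=n_f(n-3)$. It is exactly the range of multiplicities which builds up the TS distribution (4).

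The $j=0$ coefficients are $c_0^{ac}=A_a\delta_{ac}$, with $A_Q=2C_F$ and $A_G=2C_A$. They describe soft gluons, and have to be combined with the virtual terms. We do this in Appendix A, and obtain the following result.

**If the quark and gluon FFs are micro-canonical at $M_0$, the exact solution of (5) is micro-canonical at every $M>M_0$. Its weights obey the master equation**

$$
\left(\partial_\xi+A_a\partial_n\right)\mathcal P_a(n)=\sum_c\sum_{j\ge1}K_{ac}(n-j,j)\,\mathcal P_c(n-j)-R_a(n)\,\mathcal P_a(n). \tag{12}
$$

Here, (12) is meant in the sense of distributions, $\mathcal P_a$ vanishes for $n<3$, and the rates are

$$
K_{ac}(n,j)=c_j^{ac}(n)\,B(n+1,j)\ge0,\qquad R_a(n)=A_a\left[\psi(n+1)+\gamma_E\right]-B_a, \tag{13}
$$

with $B_Q=3C_F/2$, $B_G=\beta_0/2$ and the digamma function $\psi$. Soft radiation increases $n$ continuously, at the speed given by the cusp coefficient $A_a$. The rest of the splitting functions causes integer jumps.

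Eq. (12) can be integrated. Let $U_a(\xi)$ move the weight at $n$ to $n+A_a\xi$ and multiply it by the Sudakov factor

$$
\Delta_a(n,\xi)=e^{-\int_0^\xi d\xi'R_a(n+A_a\xi')}=e^{(B_a-\gamma_EA_a)\xi}\,\frac{\Gamma(n+1)}{\Gamma(n+1+A_a\xi)} . \tag{14}
$$

Writing $K_{ac}\mathcal P_c$ for the gain term in (12), we get

$$
\mathcal P_a(\xi)=U_a(\xi)\mathcal P_a(0)+\sum_c\int_0^\xi d\xi'\,U_a(\xi-\xi')\,K_{ac}\mathcal P_c(\xi'). \tag{15}
$$

Every jump raises $n$ by at least one. Consequently, **on any interval $n\le N$, the iteration of (15) terminates after at most $N-3$ steps**, and gives the exact weights as a finite sum of non-negative terms.

The NBD does not survive this evolution. From (11) and (13), $K_{aG}(n,j)\sim A_an/j^2$ as $j\to\infty$. Already the one-jump term of (15) has an infinite mean, so $\rho_a/x^2$ diverges at $x=0$ for every $\xi>0$. As this function is finite for any TS distribution, the evolved FF is never exactly of the TS form.

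Note that $n$ labels the ensembles which reproduce the one-hadron spectrum. We do not identify it with the number of hadrons in an event. The tail of $\mathcal P_a$ reflects the $1/z$ poles of (6), and a calculation of the measured multiplicity requires colour coherence [17].

The same construction applies to the $\phi^3$ kernel $\Pi\propto zy$, for which the generating function is proportional to $y^2z^{2-n}$. There is no drift, $n$ remains an integer, and $K(n,j)\propto j^{-4}$ at large $j$. The total rate is finite, so the solution is a series of positive terms, and (7) holds for all $s>-3$. Since $\mu_{-1}=n/2$ and $\mu_{-2}=n(n-1)/2$, the evolution laws imposed in [12] on the mean and the variance are exact for our weights. The third moment, however, is infinite for $\xi>0$, so the weights are not NBD in that theory either.

### 3.2 Scale evolution of $q$ and $T$

Following the idea of [12], we assign $q$ and $\tau$ to the exact FF by matching moments. We use the three lowest integer moments which exist in QCD: $m_0=1$, $m_1$ and $m_2$. The last two evolve according to (7), with

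$$
\gamma(1)=\begin{pmatrix}-\frac{25}9&\frac79\\[2pt] \frac{7n_f}{30}&-\frac{21}5-\frac{n_f}3\end{pmatrix},\qquad
\gamma(2)=\begin{pmatrix}-\frac{157}{45}&\frac{22}{45}\\[2pt] \frac{11n_f}{60}&-\frac{63}{10}-\frac{n_f}3\end{pmatrix} \tag{16}
$$

in the basis $(Q,G)$. The parameters of each type of jet are defined by

$$
\int_0^1dx\,x^s\rho_{TS}(x;q_a,\tau_a)=m_s^a(\xi),\qquad s=1,2. \tag{17}
$$

In Appendix B, we show that (17) has at most one solution, and that it has one if and only if

$$
\frac{16}{15}\,m_1^2<m_2<\frac{m_1}{2-m_1}. \tag{18}
$$

We also show there that **for TS inputs with $q\ge1$, which satisfy**

$$
m_2^a(0)\le\tfrac58\,m_1^a(0),\qquad a=Q,G, \tag{19}
$$

**the parameters $q_a(M)$ and $T_a(M)$ exist and are unique at every $M\ge M_0$.** The quark and gluon inputs may differ.

According to (18), every TS input with $m_1\le2/5$ satisfies (19). For Poisson weights with parameter $\bar n_0$, Eq. (2) gives

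$$
\frac{m_2}{m_1}=\frac4{\bar n_0}\,\frac{\Pr(n\ge5)}{\Pr(n\ge4)}<\frac4{\bar n_0}.
$$

Thus, (19) also holds for the input $\bar n_0=6.814$ fitted in [12].

To make the solution more explicit, we write $\rho_{TS}=x^2d(x)$ and use $[\tau+(q-1)x]\,d'=-d$. Integrating the derivative of $x^k[\tau+(q-1)x]\,d$ for $k=3$ and $k=4$ gives

$$
3\tau+(4q-5)\,m_1=\eta,\qquad 4\tau m_1+(5q-6)\,m_2=\eta, \tag{20}
$$

with the endpoint term $\eta=(\tau+q-1)\rho_{TS}(1)\ge0$. Hence,

$$
q-1=\frac{3m_2-4m_1^2+\eta\,(3-4m_1)}{15m_2-16m_1^2},\qquad
\tau=\frac{m_1m_2-\eta\,(4m_1-5m_2)}{15m_2-16m_1^2}. \tag{21}
$$

Eq. (18) implies $m_1<3/4$ and $4m_1>5m_2$. Using $\eta\ge0$ in (21), and $\tau>0$ in the difference of the two equations (20), we obtain bounds which hold at all scales:

$$
\frac{3m_2-4m_1^2}{15m_2-16m_1^2}\le q-1<\frac{m_1-m_2}{4m_1-5m_2},\qquad T\le\frac M2\,\frac{m_1m_2}{15m_2-16m_1^2}. \tag{22}
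$$

Together with (7) and (16), these are elementary functions of $\alpha_s(M)/\alpha_s(M_0)$. Setting $\eta=0$ in (21) gives the QCD counterpart of the closed formulas of [12]. At large scales, however, $\eta$ is of the same order as $m_2$, and it has to be kept.

## 4 Quark and gluon jets at large scales

At large $\xi$, the moments decay as $e^{-\lambda_s\xi}$, where

$$
\lambda_s=-\frac{\gamma_{QQ}+\gamma_{GG}}2-\sqrt{\frac{(\gamma_{QQ}-\gamma_{GG})^2}4+\gamma_{QG}\gamma_{GQ}} \tag{23}
$$

is evaluated at $s$. For $n_f=0$, we take $\lambda_s=-\gamma_{GG}(s)$. The exponents $\lambda_1$ and $\lambda_2$ are the leading twist-two anomalous dimensions of spin 3 and 4, which also govern the two- and three-point energy correlators [18].

For a TS distribution with $1<r<2$ and large $\theta$, the moment $m_1\propto\theta^{-1}$ comes from the region $x\sim1/\theta$. The moment $m_2\propto\theta^{-r}$ comes from the power-law tail, which is cut off at $x=1$. Matching both decay rates requires $r=\lambda_2/\lambda_1$. The full derivation in Appendix C gives

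$$
\boxed{\;q_a(M)=1+\frac{\lambda_1}{3\lambda_1+\lambda_2}+O(1/\xi),\qquad T_a(M)\sim\frac{\lambda_2-\lambda_1}{6\,(3\lambda_1+\lambda_2)}\,M\,m_1^a\;\propto\;M\,\alpha_s(M)^{2\lambda_1/\beta_0}.\;} \tag{24}
$$

**The limit $q_\infty$ is the same for quark and gluon jets, and it does not depend on the input.** The ratio of the temperatures is given by the leading eigenvector of $\gamma(1)$:

$$
\frac{T_G}{T_Q}\to\frac{25-9\lambda_1}7 . \tag{25}
$$

Appendix C also shows that (24) and (25) remain valid when the splitting functions are taken to any fixed order, provided that the moments stay positive. Inserting (16) into (23) gives the following values.

| $n_f$ | $\lambda_1$ | $\lambda_2$ | $q_\infty$ | $2\lambda_1/\beta_0$ | $T_G/T_Q$ |
|---|---|---|---|---|---|
| 0 | 21/5 | 63/10 | 11/9 | 42/55 | – |
| 3 | 2.571 | 3.420 | 1.231 | 0.571 | 0.266 |
| 4 | 2.536 | 3.404 | 1.230 | 0.609 | 0.311 |
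| 5 | 2.508 | 3.391 | 1.230 | 0.654 | 0.347 |
| 6 | 2.485 | 3.380 | 1.229 | 0.710 | 0.377 |

The value $11/9$ is not special to gluons. For a single species with a symmetric kernel $\Pi(z)=\Pi(1-z)$,

$$
\lambda_s=\frac12\int_0^1dz\,\Pi(z)\left(1-z^{s+1}-y^{s+1}\right). \tag{26}
$$

Since $1-z^2-y^2=2zy$ and $1-z^3-y^3=3zy$, we have $\lambda_2=\frac32\lambda_1$ for any such kernel. Therefore, $m_2/m_1^{3/2}$ is scale invariant at LO. **All one-species cascades, including the $\phi^3$ theory, follow the same curves in the $(q,\tau)$ plane, and end at $q_\infty=11/9$.**

Beck [2] proposed the same number for transverse momentum spectra, using a finite-variance condition and an analyticity postulate. His observable and his convention for $q$ differ from ours, so we do not claim a connection.

As $\xi$ grows only like $\ln\ln M$, the limit is approached very slowly. At collider energies, (17) and (22) should be used instead of (24).

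### 4.1 Dependence on the choice of moments

Since the exact FF is not of the TS form, its fitted parameters depend on the fitting prescription. This dependence can be calculated. If we match $m_0$ and any two moments of order $0<s_1<s_2$, Appendix C gives

$$
q_\infty(s_1,s_2)=1+\frac1{3+r_\infty},\qquad r_\infty=s_1\frac{\lambda_{s_2}}{\lambda_{s_1}},\qquad s_1<r_\infty<s_2 . \tag{27}
$$

By continuity, these limits fill the interval $1<q_\infty<4/3$. The upper end is approached as $s_1,s_2\to0$, independently of the splitting functions. This explains the value $4/3$ in [12], where the highest matched moment is the total energy, $s=0$. It is the point $r=0$ at which the energy of an untruncated TS spectrum diverges, and it carries no information on the dynamics.

A definition which needs no moments is the local one. With $d=\rho_a/x^2$, we set $\tau(x)=-d/d'$ and $q(x)=1+\tau'(x)$. The function $q(x)$ is constant exactly for TS distributions. Differentiating (3), we find

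$$
\tau(x)=\frac{1-x}{\langle n-3\rangle_x},\qquad q(x)=\frac{\langle(n-3)(n-4)\rangle_x}{\langle n-3\rangle_x^2}, \tag{28}
$$

where the averages are taken with the weight $\mathcal P_a(dn)f_n(x)$. The relation of $q$ to the second factorial moment is known in statistical models [10]. Due to Sec. 3.1, it holds in LO QCD at every $x$ and $M$, with the weights given by (15).

## 5 Summary

- We have shown that superpositions of micro-canonical spectra with $n\ge3$ are preserved exactly by LO QCD evolution, including quark–gluon mixing. Their weights obey the master equation (12), which is solved by a terminating iteration on any bounded range of $n$.

- The NBD weights, and thus the exact TS form, are lost immediately above the starting scale, both in QCD and in the $\phi^3$ theory.

- We have obtained $q(M)$ and $T(M)$ for quark and gluon jets from exact moments. Under condition (19), they exist at every scale, are unique, and obey the bounds (22).

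- We have found that $q\to1+\lambda_1/(3\lambda_1+\lambda_2)$ and $T\propto M\alpha_s^{2\lambda_1/\beta_0}$. The limit of $q$ is $11/9$ for every one-species cascade, and about $1.23$ in QCD. Other choices of moments give (27), whose supremum is $4/3$.

- The large-scale results hold at any fixed order, whereas the positivity of the weights has been established at LO only. We have made no comparison with data.

## Appendix A: Derivation of the master equation

Let us replace $\Pi_{ac}$ by $\Pi^\epsilon_{ac}=y^\epsilon\Pi_{ac}$ for $z<1$, with $\epsilon>0$. The total rates $W_a^\epsilon=\sum_c\int dz\,z\Pi^\epsilon_{ac}$ are then finite, and the virtual term in (5) is $-W_a^\epsilon\rho_a$. As all the coefficients are non-negative, (9) may be applied to (10) term by term:

$$
(z\Pi^\epsilon_{ac})*f_n=\sum_{j\ge0}c_j^{ac}(n)\,B(n+1,j+\epsilon)\,f_{n+j+\epsilon}. \tag{A1}
$$

Let $K^\epsilon_{ac}$ be the operator which moves weight from $n$ to $n+j+\epsilon$ with these coefficients. Integrating (A1) over $x$ shows that their sum is $\int dz\,z\Pi^\epsilon_{ac}$, independently of $n$. Thus, $K^\epsilon_{ac}$ is bounded on finite measures, and

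$$
\partial_\xi\mathcal P^\epsilon_a=\sum_cK^\epsilon_{ac}\mathcal P^\epsilon_c-W_a^\epsilon\mathcal P^\epsilon_a \tag{A2}
$$

is solved by the exponential series. Adding the constant $\max_aW_a^\epsilon$ to the generator makes all its terms non-negative, so $\mathcal P^\epsilon_a\ge0$. The normalisation is conserved by the definition of $W_a^\epsilon$. According to (A1),

$$
\int\mu_s(n)\,\mathcal P_a^\epsilon(dn)=\left[e^{\xi\gamma^\epsilon(s)}m_s(0)\right]_a, \tag{A3}
$$

where $\gamma^\epsilon$ is (8) with $\Pi$ replaced by $\Pi^\epsilon$. By dominated convergence, $\gamma^\epsilon(s)\to\gamma(s)$ for all $s\ge0$.

We now regard $\mathcal P_a^\epsilon$ as probability measures on the compact interval $[3,\infty]$. They have weak limit points as $\epsilon\to0$. For $s>0$, the function $\mu_s$ is continuous on this interval, with $\mu_s(\infty)=0$. Hence, any limit point $\mathcal P_a$ satisfies (A3) with $\gamma$ in place of $\gamma^\epsilon$.

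Next, let $s\to0^+$. The right side tends to 1, because the rows of $\gamma(0)$ sum to zero, and the left side tends to $\mathcal P_a([3,\infty))$. So there is no weight at infinity. The superposition (3) has the moments (7), and is therefore the solution of (5). As its weights are unique, $\mathcal P_a^\epsilon$ converges to $\mathcal P_a$.

To obtain (12), we integrate (A2) against a continuously differentiable function $h(n)$ of compact support in $[3,\infty)$. Only finitely many $j$ contribute to the gain term. We split the loss rate into $A_aB(n+1,\epsilon)$ and a remainder. The first part combines with the $j=0$ term into

$$
A_aB(n+1,\epsilon)\left[h(n+\epsilon)-h(n)\right]\;\to\;A_a\,h'(n).
$$

The remainder is

$$
W_a^\epsilon-A_aB(n+1,\epsilon)=\int_0^1dz\,y^\epsilon\left[\sum_cz\Pi_{ac}-\frac{A_az^n}y\right]\;\to\;A_a\int_0^1dz\,\frac{1-z^n}{y}+\int_0^1dz\left[\sum_cz\Pi_{ac}-\frac{A_a}y\right].
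$$

The first integral equals $\psi(n+1)+\gamma_E$. The second is $C_F(-\frac{17}6+\frac43)=-B_Q$ for quarks, and $-\frac{11}6C_A+\frac13n_f=-B_G$ for gluons. The limit is thus $R_a(n)$.

All these limits are uniform on bounded sets of $n$, so we may take $\epsilon\to0$ in the $\xi$-integrated equation. This gives (12). Choosing the test function $\Delta_a(n,\xi-\xi')\,h(n+A_a(\xi-\xi'))$ at the intermediate scale $\xi'$ gives (15).

## Appendix B: Existence and uniqueness of $q$ and $\tau$

**Uniqueness.** Take two TS densities $\rho$ and $\tilde\rho$. Where both are positive, the derivative of $\ln(\tilde\rho/\rho)$ has the sign of

$$
L(x)=\tilde\tau-\tau+(\tilde q-q)\,x .
$$

If $\tilde q=q$ and $\tilde\tau>\tau$, the ratio increases. Hence, every moment with $s>0$ is strictly increasing in $\tau$.

If $\tilde q>q$, the ratio is either monotonic, or it first decreases and then increases. This remains true if a support ends inside $[0,1]$. If that of $\rho$ ends first, $L>0$ at its end and the ratio becomes infinite. If that of $\tilde\rho$ ends first, $L\le0$ up to its end and the ratio decreases to zero.

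Suppose now that the two densities have the same $m_{s_1}$. Then $\tilde\rho-\rho$ must change sign at least twice, since a single change at $x_1$ would give $\int(x^{s_1}-x_1^{s_1})(\tilde\rho-\rho)\,dx\ne0$. Its sign pattern is therefore $+,-,+$. For $s_2>s_1$, choose $u$ and $v$ so that $x^{s_2}-ux^{s_1}-v$ vanishes at the two sign changes. This function is strictly convex in $x^{s_1}$, so it has the same sign pattern. Integrating the product gives $\tilde m_{s_2}>m_{s_2}$. Thus, **at fixed $m_{s_1}$, the moment $m_{s_2}$ is strictly increasing in $q$**, which proves uniqueness.

**Range.** For $\tau\to\infty$, we have $m_1\to3/4$. For $\tau\to0$, we have $m_1\to0$ if $q\le4/3$. If $q>4/3$, the density tends to $\omega x^{\omega-1}$ with $\omega=3-1/(q-1)$, and $m_s\to\omega/(\omega+s)$.

A given $m_1\in(0,3/4)$ therefore fixes a continuous function $\tau(q)$ for all $q<q_*$, where $q_*$ is defined by $\omega/(\omega+1)=m_1$. As $q\to q_*$, we have $\tau\to0$ and $m_2\to\omega/(\omega+2)=m_1/(2-m_1)$. As $q\to-\infty$, the density tends to $3x^2/x_0^3$ on $[0,x_0]$ with $x_0=4m_1/3$, and $m_2\to16m_1^2/15$. Monotonicity in $q$ then gives (18).

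**Lower inequality along the evolution.** From (2),

$$
\frac{\mu_2(n)}{\mu_1(n)^2}=\frac43\,\frac{n+1}{n+2}\ge\frac{16}{15}\qquad\text{for } n\ge3 .
$$

Sec. 3.1 and Jensen's inequality thus give $m_2\ge16m_1^2/15$. Equality requires all the weight to be at $n=3$, which is not the case.

**Upper inequality along the evolution.** Let $k_a=m_2^a/m_1^a$. The matrices (16) have non-negative off-diagonal entries, and $\gamma(2)\le\gamma(1)$ entrywise. Hence, $e^{\xi\gamma(2)}\le e^{\xi\gamma(1)}$ entrywise, and $k_a\le5/8$ is preserved.

The functions $F_a=m_2^a-m_1^a/(2-m_1^a)$ are negative at $\xi=0$. Suppose that one of them reaches zero, and consider the first scale where this happens. There, $k_a=1/(2-m_1^a)>1/2$, and with $c\ne a$,

$$
\begin{aligned}
\partial_\xi F_a&=m_2^a\left[\gamma_{aa}(2)-2k_a\gamma_{aa}(1)\right]+m_1^c\left[k_c\gamma_{ac}(2)-2k_a^2\gamma_{ac}(1)\right]\\
&\le m_2^a\left[\gamma_{aa}(2)-\tfrac54\gamma_{aa}(1)\right]+m_1^c\left[\tfrac58\gamma_{ac}(2)-\tfrac12\gamma_{ac}(1)\right].
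\end{aligned}
$$

For quarks, the last two brackets equal $-\frac1{60}$ and $-\frac1{12}$. For gluons, they equal $\frac{n_f}{12}-\frac{21}{20}$ and $-\frac{n_f}{480}$. So $\partial_\xi F_a<0$, which is impossible when zero is reached from below. Eq. (18) therefore holds at all scales.

## Appendix C: The large-scale limit

**Exponents.** For $n_f>0$, the off-diagonal entries of $\gamma(s)$ are positive. By the Perron–Frobenius theorem, $-\lambda_s$ is a simple eigenvalue with positive left and right eigenvectors, and

$$
m_s^a=C_s^a\,e^{-\lambda_s\xi}\,[1+o(1)],\qquad C_s^a>0, \tag{C1}
$$

where $C_s$ is proportional to the right eigenvector. For one species, (C1) is immediate.

We have $\lambda_0=0$, and $\lambda_s$ is strictly increasing, because the entries of $\gamma(s)$ are strictly decreasing. It is concave, because $\ln m_s$ is convex in $s$ by Hölder's inequality. It is also analytic, and it is not linear, since it grows at most like $\ln s$. Hence, it is strictly concave, and

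$$
s_1<r_\infty\equiv s_1\lambda_{s_2}/\lambda_{s_1}<s_2 .
$$

**TS moments.** Let $r$ lie in a compact subset of $(s_1,s_2)$, and let $\theta\to\infty$. In the normalisation and in $m_{s_1}$, we substitute $t=\theta x$, and the integrals converge at $t=\infty$. In $m_{s_2}$, we take out the factor $\theta^{-r-3}$, and the remaining integral tends to $\int_0^1x^{s_2-r-1}dx$. Uniformly in $r$, we obtain

$$
m_{s_1}^{TS}\sim\frac{B(3+s_1,r-s_1)}{B(3,r)}\,\theta^{-s_1},\qquad m_{s_2}^{TS}\sim\frac{\theta^{-r}}{(s_2-r)\,B(3,r)} . \tag{C2}
$$

For each such $r$ and large $\xi$, we choose $\theta$ to match $m^a_{s_1}$. This is possible by the monotonicity in $\tau$, and $\theta\to\infty$ as $\xi\to\infty$. Eqs. (C1) and (C2) then give

$$
\ln\frac{m_{s_2}^{TS}}{m_{s_2}^a}=\frac{\lambda_{s_1}}{s_1}\,(r_\infty-r)\,\xi+O(1). \tag{C3}
$$

For a small fixed $\delta>0$ and large $\xi$, the right side has opposite signs at $r=r_\infty\pm\delta$. A matching solution thus exists between these values. It is the only one by Appendix B, and (C3) shows that $r=r_\infty+O(1/\xi)$. This proves (27).

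For $s_1=1$, Eq. (C2) gives $\theta m_1\to3/(r_\infty-1)$. Using $\tau=1/[(r+3)\theta]$, we arrive at (24). Eq. (25) follows from the first row of the eigenvalue equation of $\gamma(1)$.

**Higher orders.** At any fixed order, with $\xi$ defined by the integral in (5), the moments obey

$$
\partial_\xi m_s=[\gamma(s)+O(\alpha_s)]\,m_s ,
$$

and $\alpha_s\sim\text{const}\times e^{-\beta_0\xi/2}$ is integrable in $\xi$. For small enough $\alpha_s$, the off-diagonal entries are positive, so moments which are positive at such a scale remain positive.

Let $\ell$ be the positive left eigenvector of $\gamma(s)$. As $\ell\cdot m_s$ bounds both components of $m_s$ up to a constant, we have

$$
\partial_\xi\ln(\ell\cdot m_s)=-\lambda_s+O(\alpha_s).
$$

Hence, $e^{\lambda_s\xi}\,\ell\cdot m_s$ tends to a positive constant. The component along the other eigenvector has a larger decay rate and a source of order $\alpha_s\,\ell\cdot m_s$, so it is negligible in comparison. Thus, (C1) holds with a modified overall constant, and (24), (25) and (27) are unchanged.
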